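\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[left=1.9cm,right=1.9cm,top=2cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title[Little disks and the dimension of regular maps]{Pontryagin--Thom collapses onto little disks and the dimension of $k$-regular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We combine a Pontryagin--Thom collapse onto configurations of little disks with Morava $E$-theory to show that, for fixed $k$, a $k$-regular map $\R^d\to\R^N$ has $N\geq (k-\alpha(k))d-O(\log^2 d)$, where $\alpha(k)$ is the binary digit sum of $k$. This determines the leading term in Borsuk's problem whenever $k$ is a power of two. We also solve the corresponding asymptotic problem for $\ell$-skew embeddings when $\ell$ is a power of two.
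\end{abstract}

\section{Introduction}

A continuous map $f:\R^d\to\R^N$ is \emph{$k$-regular} if it sends any $k$ distinct points to linearly independent vectors. Equivalently, its coordinates span a space of functions which can interpolate arbitrary values at any $k$ points. The problem of finding the least possible $N$, which we denote by $N(k,d)$, goes back to Borsuk in 1957 \cite{borsuk}. Three years later, Boltyanskii--Ryshkov--Shashkin proved that $N(2\ell,d)\geq \ell(d+1)$ \cite{brs}.

Configuration spaces entered the subject in the late 1970s. Write $\alpha(k)$ for the number of ones in the binary expansion of $k$. Cohen--Handel for $d=2$ \cite{cohenhandel}, and then Chisholm for $d$ any power of two \cite{chisholm}, used Stiefel--Whitney classes to show that
\begin{equation}\label{eq:chisholm}
N(k,d)\geq (k-\alpha(k))\,d+\alpha(k).
\end{equation}
When $k$ is also a power of two this is nearly optimal, since Buczy\'nski--Januszkiewicz--Jelisiejew--Micha\l ek later showed that
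\begin{equation}\label{eq:upper}
N(k,d)\leq (k-1)(d+1)
\end{equation}
for all $k,d\geq 2$ \cite{bjjm}.

In 2016, Blagojevi\'c--L\"uck--Ziegler published a proof of \eqref{eq:chisholm} for every $d$ \cite{blz}. It relied on a statement in the literature which turned out to be false. Together with Cohen and Crabb, they found the error and worked out corrected bounds \cite{bcclz}. These are weaker, and when $k$ and $d+1$ are powers of two they have the same size as the bound from 1960. The rate of growth of $N(k,d)$ was therefore open again: for $k=8,16,\dots$, the known estimates place $\liminf_d N(k,d)/d$ anywhere between $k/2$ and $k-1$.

The difficulty is that a product of binomial coefficients may be even. Its $2$-adic valuation is only logarithmic in $d$, so one would like a cohomology theory in which a factor of $2$ costs a bounded number of dimensions. Morava $E$-theory has this property, but it is hard to compute on configuration spaces. We avoid that computation using a tool which also appears in Malin's proof of the Koszul self duality of the little disks operad $E_d$ \cite{malin}: a Pontryagin--Thom collapse, written directly in terms of configurations, can turn a question about $E_d$ into a question about spheres. We construct an equivariant collapse
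\[\mathrm{PT}:\mathcal{S}_+\longrightarrow E_d(\ell)_+\wedge S^U,\]
where $\mathcal S$ is a product of representation spheres of an elementary abelian $2$-group, and $U$ is a representation which does not depend on $d$. On $\mathcal{S}$ the question becomes one of ideal membership in a regular local ring, and we find:

\begin{thm}[Theorem \ref{thm:regular}: Growth of regular maps]
For every $k\geq 2$ there is a constant $c_k$ such that, for all $d\geq 2$,
\[N(k,d)\geq (k-\alpha(k))\,d-c_k\log^2 d.\]
If $k=2^m$, then
\[(k-1)\bigl(d-4km^2\log_2^2(kd)\bigr)\leq N(k,d)\leq (k-1)(d+1).\]
In particular, $N(k,d)/d$ converges to $k-1$ as $d\to\infty$.
\end{thm}

The same obstruction applies to embeddings whose tangent spaces at any $\ell$ points are affinely independent.

\begin{thm}[Theorem \ref{thm:skew}: Growth of skew embeddings]
For fixed $\ell\geq 2$, an $\ell$-skew embedding $\R^d\to\R^N$ has $N\geq (2\ell-\alpha(\ell))d-O(\log^2d)$. If $\ell$ is a power of two, the least possible $N$ is $(2\ell-1)d+O(\log^2 d)$.
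\end{thm}

We do not prove the exact inequality \eqref{eq:chisholm} for general $d$, and our bound is only useful when $d$ is large compared to $k$. If $k$ is not a power of two, a gap remains between the slopes $k-\alpha(k)$ and $k-1$.

\section{Related work}

The bounds of \cite{cohenhandel,chisholm,bcclz} come from the mod $2$ cohomology of unordered configuration spaces. We are not aware of an earlier bound for $k\geq 8$ with the slope $k-\alpha(k)$ which holds for all $d$.

Using complex oriented cohomology to get past an even binomial coefficient is an idea of Astey \cite{astey} and Davis \cite{davis}, who proved nonimmersion theorems for real projective spaces in this way. Their arguments involve a group of rank two. For $k\leq 7$, our obstruction concerns multiples of the tautological line bundle over a projective space, where their methods already apply. Connections of this kind were observed by Ghomi--Tabachnikov for $2$-skew embeddings \cite{gt} and by Frick--Harrison for $4$-regular maps \cite{fh}. We therefore claim novelty only for $k\geq 8$ and $\ell\geq 4$. These cases need groups of higher rank, and Theorem \ref{thm:borsukulam} treats all ranks at once without any calculation with the formal group law.

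In \cite{malin}, a configuration of little disks is sent to a collapse map between one point compactified configuration spaces. The resulting duality pairing with values in a smash product of spheres identifies $E_d$ with a shift of its Koszul dual, a result first proved by Ching--Salvatore \cite{cs}. We also use a collapse map, though not the theorems of \cite{malin}. Our collapse is onto the configurations obtained by composing binary operations. As in \cite{malin}, it is defined on actual configurations, so its equivariance needs no further argument.

\section{Acknowledgements}

Several ingredients are borrowed. The manifolds of iterated composites in Section \ref{section:disks} are those studied by H\uhorn ng \cite{hung} and in \cite{bcclz}. The polynomials $v_l$ of Section \ref{section:divisibility} are integral lifts of M\`ui's invariants \cite{mui}. The use of Drinfeld's level structures to study Morava $E$-theory comes from the work of Hopkins--Kuhn--Ravenel \cite{hkr}. Proposition \ref{prp:skewupper} adapts the dimension count of \cite{bjjm}.

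\section{Outline and conventions}

Section \ref{section:euler} relates Euler classes on products of spheres to ideals in Drinfeld's ring. Section \ref{section:divisibility} contains two elementary facts about integer polynomials. These are combined in Section \ref{section:borsukulam} to give a Borsuk--Ulam theorem. Section \ref{section:disks} constructs the collapse and proves the theorem on regular maps, and Section \ref{section:skew} treats skew embeddings. A reader who accepts Proposition \ref{prp:valuation} and Theorem \ref{thm:borsukulam} can begin with Section \ref{section:disks}.

We write $\Z[X]=\Z[X_1,\dots,X_h]$ and abbreviate the last variable $X_h$ by $Y$. A bar over a polynomial denotes its reduction mod $2$. Given a sequence $b_1,\dots,b_h$ in a ring, $(b^s)$ is the ideal $(b_1^s,\dots,b_h^s)$. For an orthogonal representation $V$, we write $S(V)$ for the unit sphere and $S^V$ for the one point compactification. The Borel construction on a $G$-space $Z$ is denoted by $Z_G$, and all equivariant cohomology is Borel cohomology.

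\section{Euler classes and level structures}\label{section:euler}

Fix $h\geq 1$ and let $\Gamma=\{\pm1\}^h$. Its real characters $\chi_a$ are indexed by $a\in\F_2^h$. If $W$ is the sum of the characters $\chi_a$ in some list, its mod $2$ Euler class is the product over that list
\[\bar e(W)=\prod_a (a_1X_1+\dots+a_hX_h)\in\F_2[X].\]

Let $\E$ be the Morava $E$-theory of a formal group of height $h$ over $\overline{\F}_2$. It is an even periodic $E_\infty$-ring \cite{gh}, and $\E^0$ is a power series ring in $h-1$ variables over the Witt vectors of $\overline{\F}_2$. Fix a coordinate, which gives a formal group law $F$ and places Thom classes of complex vector bundles in degree $0$. Then
\[\E^0(B\Gamma)=\E^0[[t_1,\dots,t_h]]/([2]_F(t_1),\dots,[2]_F(t_h)).\]
For a real representation $W$, we write $e(W)\in\E^0(B\Gamma)$ for the Euler class of $W\otimes\C$.

\begin{thm}[Drinfeld {\cite[Proposition 4.3]{drinfeld}}]\label{thm:drinfeld}
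There is a complete regular local $\E^0$-algebra $(D,\m)$ of dimension $h$, with residue field $\overline{\F}_2$, and a homomorphism $\phi:\F_2^h\to(\m,+_F)$ with the following properties.
\begin{enumerate}
\item The images $x_1,\dots,x_h$ of the standard basis generate $\m$.
\item The series $[2]_F(t)$ is a unit multiple of $\prod_{a\in\F_2^h}(t-\phi(a))$ in $D[[t]]$.
\end{enumerate}
\end{thm}

We map $\E^0(B\Gamma)$ to $D$ by $t_i\mapsto x_i$, and use the same notation for a class and its image. This map is surjective, since it is a local map of complete local rings which is onto on residue fields and whose image contains generators of $\m$.

The associated graded ring of $D$ is $\overline{\F}_2[X]$, where $X_i$ is the class of $x_i$. The \emph{initial form} of an element of $\m^t\setminus\m^{t+1}$ is its class in $\m^t/\m^{t+1}$. If $P\in\Z[X]$ is homogeneous of degree $t$, then $P(x)\in\m^t$ and its class is $\bar P$.

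\begin{lem}\label{lem:initial}
If $W^\Gamma=0$, the initial form of $e(W)$ is $\bar e(W)$. The initial form of $2$ is a nonzero scalar multiple of
\[\Theta=\prod_{a\neq 0}(a_1X_1+\dots+a_hX_h),\]
which has degree $2^h-1$.
\end{lem}

\begin{proof}
We have $e(\chi_a)=\phi(a)$, and this is congruent to $\sum a_ix_i$ modulo $\m^2$. This proves the first claim. Comparing the coefficients of $t$ in Theorem \ref{thm:drinfeld}(2) shows that $2$ is a unit multiple of $\prod_{a\neq0}\phi(a)$.
\end{proof}

We will use the following standard fact, with the convention that $\m^t=D$ for $t\leq 0$.

\begin{lem}[Valabrega--Valla \cite{vv}]\label{lem:vv}
Suppose the initial forms of $a_1,\dots,a_h\in\m$ are a regular sequence, with degrees $p_1,\dots,p_h$. Then $a_1,\dots,a_h$ is a regular sequence, and for every $t$,
\[(a_1,\dots,a_h)\cap\m^t=\sum_i a_i\,\m^{t-p_i}.\]
\end{lem}

Euler classes are zero divisors in $\E^0(B\Gamma)$, so the Gysin sequences do not directly identify the classes which vanish on a product of spheres. After mapping to $D$, we can still control those classes.

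\begin{prp}\label{prp:detect}
Let $V_1,\dots,V_h$ be real representations of $\Gamma$ such that $\bar e(V_1),\dots,\bar e(V_h)$ is a regular sequence. If $z\in \E^0(B\Gamma)$ restricts to zero on $\prod_i S(V_i\otimes\C)$, then its image in $D$ lies in the ideal $(e(V_1),\dots,e(V_h))$.
\end{prp}

\begin{proof}
Let $T=(S^1)^h\supset\Gamma$, with coordinate characters $L_1,\dots,L_h$. For a $T$-space $Z$, let $C(Z)$ be the spectrum of $\E$-cochains on $Z_T$. It is a module over the even $E_\infty$-ring $R=C(*)$, and $R_0=\E^0[[t_1,\dots,t_h]]$ is a regular local ring. Lift $z$ to $R_0$, and let $J$ be the kernel of the surjection
\[R_0\longrightarrow D/(e(V_1),\dots,e(V_h)).\]
We must show that $z\in J$.

The kernel of a surjection of regular local rings is generated by a regular sequence, and the $e(V_i)$ are a regular sequence in $D$ by Lemmas \ref{lem:initial} and \ref{lem:vv}. So $J$ is generated by a regular sequence $g_1,\dots,g_{2h}$. Put
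\[K=R/g_1\otimes_R\dots\otimes_R R/g_{2h},\]
so that $\pi_0K=R_0/J$. Since $\pi_1(R/g_i)=0$, an $R$-module endomorphism of $R/g_i$ is determined up to homotopy by its value on $1$. Thus multiplication by $g_i$ is null on $R/g_i$. It follows that multiplication by any element of $J$ is null on $K$.

Let $V$ be a complex representation of $T$. The Thom isomorphism identifies the restriction $C(Z)\to C(Z\times S(V))$ with the map to the cofiber of multiplication by the Euler class of $V$. If that Euler class lies in $J$, then
\begin{equation}\label{eq:split}
K\otimes_RC(Z)\longrightarrow K\otimes_RC(Z\times S(V))
\end{equation}
is split injective.

Each $V_i\otimes\C$ is a sum of characters, so it extends to $T$, and the Euler class of any extension lies in $J$. The Euler class $[2]_F(t_i)$ of $L_i^{\otimes 2}$ also lies in $J$. Since $T/\Gamma=\prod_iS(L_i^{\otimes2})$, the $T$-space
\[Z=\prod_iS(L_i^{\otimes 2})\times\prod_iS(V_i\otimes\C)\]
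has $Z_T\simeq(\prod_iS(V_i\otimes\C))_\Gamma$. Applying \eqref{eq:split} to one factor at a time shows that $K\to K\otimes_RC(Z)$ is split injective. By hypothesis $z$ vanishes in $\pi_0C(Z)$, so it vanishes in $\pi_0K=R_0/J$.
\end{proof}

\section{Divisibility in truncated polynomial rings}\label{section:divisibility}

\begin{dfn}
A sequence $b_1,\dots,b_h\in\Z[X]$ is \emph{triangular} if each $b_i$ is homogeneous of some degree $d_i>0$, involves only $X_1,\dots,X_i$, and contains $X_i^{d_i}$ with coefficient $1$.
\end{dfn}

For a triangular sequence and $s\geq1$, division by monic polynomials shows that $\Z[X]/(b^s)$ is a free abelian group and that $\bar b_1^s,\dots,\bar b_h^s$ is a regular sequence.

\begin{dfn}
For $j\geq0$ and $s\geq 1$, let $\nu_b(j,s)$ be the largest $\nu\leq\infty$ such that $Y^j$ is divisible by $2^\nu$ in $\Z[X]/(b^s)$.
\end{dfn}

The number $\nu_b(j,s)$ is weakly increasing in $j$ and weakly decreasing in $s$. By Lemma \ref{lem:initial}, a factor of $2$ behaves in $D$ like the polynomial $\Theta$. The next lemma lets us multiply by such polynomials in any range where $\nu_b$ is constant.

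\begin{lem}\label{lem:plateau}
Let $b$ be triangular, let $s>w\geq 0$, and suppose that
\[\nu_b(j,s)=\nu_b(j+w,s-w)=\nu<\infty.\]
Choose $z\in\Z[X]$, homogeneous of degree $j$, with $Y^j\equiv2^\nu z$ modulo $(b^s)$. Then $P\bar z\notin(\bar b^s)$ for every nonzero homogeneous $P\in\F_2[X]$ of degree at most $w$.
\end{lem}

\begin{proof}
Let $X'=(X_1,\dots,X_{h-1})$. For a multi-index $n$, define the Hasse derivative $\partial^{(n)}$ in these variables by
\[Q(X'+T,Y)=\sum_n(\partial^{(n)}Q)\,T^n.\]
These operators satisfy the Leibniz rule $\partial^{(n)}(QQ')=\sum_{n'+n''=n}\partial^{(n')}Q\,\partial^{(n'')}Q'$. For $|n|\leq w$, they send $(b^s)$ into $(b^{s-w})$.

If $0<|n|\leq w$, then $\partial^{(n)}Y^j=0$, so $2^\nu\partial^{(n)}z\in(b^{s-w})$. As $\Z[X]/(b^{s-w})$ is torsion free,
\begin{equation}\label{eq:constant}
\partial^{(n)}z\in(b^{s-w})\qquad\text{for }0<|n|\leq w.
\end{equation}

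Suppose that $P\bar z\in(\bar b^s)$. Choose a monomial $(X')^nY^a$ of $P$ with $|n|$ maximal. Since $P$ is homogeneous, $\partial^{(n)}P=Y^a$. The Leibniz rule and \eqref{eq:constant} give
\[Y^a\bar z\equiv\partial^{(n)}(P\bar z)\equiv 0\pmod{(\bar b^{s-w})}.\]
Hence $Y^{j+a}\equiv 2^\nu Y^az$ is divisible by $2^{\nu+1}$ in $\Z[X]/(b^{s-w})$. Since $a\leq w$, this contradicts $\nu_b(j+w,s-w)=\nu$.
\end{proof}

We now describe the triangular sequence which comes from configurations. Given variables $X_1,\dots,X_m$, define polynomials recursively by
\[g_0(t)=t,\qquad v_l=g_{l-1}(X_l),\qquad g_l(t)=g_{l-1}(t)\bigl(g_{l-1}(t)-v_l\bigr).\]
Then $g_l$ is monic of degree $2^l$, with coefficients in $\Z[v_1,\dots,v_l]$. By induction, $\bar g_l$ is additive in $t$ and $\bar g_l(t)=\bar g_{l-1}(t)\,\bar g_{l-1}(t+X_l)$. Therefore
\begin{equation}\label{eq:mui}
\bar g_l(t)=\prod_{\lambda}(t+\lambda),
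\end{equation}
where $\lambda$ runs over the $\F_2$-linear combinations of $X_1,\dots,X_l$.

\begin{dfn}\label{dfn:sequence}
Let $\ell\geq1$ have binary expansion $\ell=2^{m_1}+\dots+2^{m_\alpha}$, where $\alpha=\alpha(\ell)$, and put
\[h=h(\ell)=1+m_1+\dots+m_\alpha.\]
Name the first $h-1$ variables $X_{i,l}$, for $1\leq i\leq\alpha$ and $1\leq l\leq m_i$, in lexicographic order. Let $g_{i,l}$ and $v_{i,l}$ be the above polynomials in the variables $X_{i,1},\dots,X_{i,m_i}$. The \emph{sequence associated to $\ell$} consists of the $v_{i,l}$, followed by
\[G=\prod_{i=1}^\alpha g_{i,m_i}(Y).\]
\end{dfn}

This sequence is triangular, and $G$ has degree $\ell$.

\begin{prp}\label{prp:valuation}
Let $b$ be the sequence associated to $\ell$, let $s\geq 1$, and put $j=\ell s+(\ell-\alpha)(s-1)-1$. Then
\[\nu_b(j,s)\leq(h-1)\log_2(\ell s).\]
\end{prp}

\begin{proof}
By triangularity, $\Z[v,Y]$ is a polynomial ring on the $v_{i,l}$ and $Y$, and $\Z[X]$ is free over it on a basis containing $1$. We may therefore test divisibility of $Y^j$ in $\Z[v,Y]/(v^s,G^s)$. Suppose that $Y^j$ is divisible there by $2^\nu$. Divide by $G^s$ and expand in $\Z[v]((Y^{-1}))$. The coefficient of $Y^{-1}$ in $Y^j/G^s$ then lies in the ideal $(2^\nu)+(v^s)$. In particular, $2^\nu$ divides the integer coefficient $c$ of the monomial
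\[Y^{-j-1}\prod_{i,l}v_{i,l}^{\,s-1}\]
in $G^{-s}$.

To compute $c$, consider one factor $g_m(Y)^{-s}$. For $p\geq1$,
\[g_l^{-p}=\sum_{n\geq0}\binom{p+n-1}{n}v_l^{\,n}\,g_{l-1}^{-2p-n},\]
and $g_{l-1}$ does not involve $v_l$. Start from $p_m=s$ and take $n=s-1$ at each step. The successive exponents are
\[p_l=2^{m-l}(2s-1)-(s-1).\]
So the coefficient of $(v_1\cdots v_m)^{s-1}$ in $g_m(Y)^{-s}$ is
\[\prod_{l=1}^m\binom{2^{m-l}(2s-1)-1}{s-1}\cdot Y^{-p_0},\qquad p_0=2^ms+(2^m-1)(s-1).\]
The numbers $p_0$ for $m=m_1,\dots,m_\alpha$ add up to $j+1$. Thus $c$ is a product of $h-1$ nonzero binomial coefficients, each with upper entry less than $\ell s$. By Kummer's theorem, each has $2$-adic valuation at most $\log_2(\ell s)$.
\end{proof}

\section{A Borsuk--Ulam theorem via level structures}\label{section:borsukulam}

Let $\sigma$ be the last coordinate character of $\Gamma$ and put $y=e(\sigma)$, so that $y$ maps to $x_h\in D$. The following theorem shows that a bound on $\nu_b$ gives a nonzero Euler class, at a cost in dimension which is quadratic in that bound.

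\begin{thm}\label{thm:borsukulam}
Let $b$ be a triangular sequence, and let $W_1,\dots,W_h$ be real representations of $\Gamma$ with $\bar e(W_i)=\bar b_i$. Let $U$ be a real representation with $U^\Gamma=0$ and $\dim U\leq 2^h$. Suppose that $\nu_b(j,s)\leq\mu$ for an integer $\mu$, and put
\[C=2^h(\mu+1)(\mu+2).\]
If $j\geq C$ and $r\geq s+C$, then
\[e(U)\,y^{\,j-C}\neq0\quad\text{in}\quad\E^0_\Gamma\Bigl(\prod_{i=1}^hS(W_i\otimes\C^r)\Bigr).\]
\end{thm}

\begin{proof}
Put $w=2^h(\mu+1)$, so that $C=(\mu+2)w$. The $\mu+2$ integers
\[\nu_b(j-iw,\,s+iw),\qquad 0\leq i\leq\mu+1,\]
are weakly decreasing and lie between $0$ and $\mu$. Two consecutive ones agree. Hence there are $j'\geq j-C$ and $w<s'\leq r-w$ such that
\[\nu_b(j',s')=\nu_b(j'+w,s'-w)=\nu\leq\mu.\]
Choose a homogeneous $z$ with $Y^{j'}\equiv2^\nu z$ modulo $(b^{s'})$.

Suppose the class in the statement is zero. Then so is $e(U)y^{j'}$. Write $\epsilon_i=e(W_i)\in D$, $d_i=\deg b_i$, and $u=\dim U$. By Proposition \ref{prp:detect} and Lemma \ref{lem:vv}, we have in $D$
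\begin{equation}\label{eq:relation}
e(U)\,y^{j'}=\sum_ia_i\epsilon_i^r,\qquad a_i\in\m^{\,j'+u-rd_i}.
\end{equation}

We first replace the Euler classes by the polynomials $\beta_i=b_i(x)$. Both $\epsilon_i$ and $\beta_i$ have initial form $\bar b_i$, so $\epsilon_i-\beta_i\in\m^{d_i+1}$. In the expansion
\[\epsilon_i^r=\sum_{p=0}^r\binom rp\beta_i^{\,r-p}(\epsilon_i-\beta_i)^p,\]
the terms with $p\leq w$ are divisible by $\beta_i^{s'}$, and the remaining terms lie in $\m^{rd_i+w+1}$. So \eqref{eq:relation} gives
\[e(U)\,y^{j'}\in(\beta^{s'})+\m^{\,j'+u+w+1}.\]
Since $y^{j'}\equiv2^\nu z(x)$ modulo $(\beta^{s'})$, we also have
\begin{equation}\label{eq:perturbed}
2^\nu e(U)\,z(x)\in(\beta^{s'})+\m^{\,j'+u+w+1}.
\end{equation}

Put $t=j'+u+\nu(2^h-1)$, and note that $t\leq j'+u+w$. By Lemma \ref{lem:initial}, the left side of \eqref{eq:perturbed} lies in $\m^t$, and its class in $\m^t/\m^{t+1}$ is a nonzero scalar multiple of $\Theta^\nu\bar e(U)\bar z$. Lemma \ref{lem:vv}, applied to the $\beta_i^{s'}$, now shows that
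\[\Theta^\nu\bar e(U)\,\bar z\in(\bar b^{s'}).\]
This holds over $\overline{\F}_2$, and therefore over $\F_2$. But $\Theta^\nu\bar e(U)$ is a nonzero homogeneous polynomial of degree at most $\mu2^h+2^h=w$. This contradicts Lemma \ref{lem:plateau}.
\end{proof}

\section{Little disks and regular maps}\label{section:disks}

In this section, we construct the collapse onto the little disks operad and use it to apply Theorem \ref{thm:borsukulam}. Let $B^d$ be the open unit disk. For a finite set $I$, the space $E_d(I)$ consists of the families $c=(c_a)_{a\in I}$ of embeddings $B^d\to B^d$ with disjoint images, each a composite of a scaling and a translation.

\begin{dfn}
An \emph{$\ell$-fold test map} to $\R^N$ is a continuous map
\[\Phi:E_d(\ell)\times S\bigl((\R^d)^\ell\bigr)\longrightarrow\R^N\setminus0\]
which is invariant under the diagonal action of $\Sigma_\ell$ and satisfies $\Phi(c,-q)=-\Phi(c,q)$.
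\end{dfn}

\begin{lem}\label{lem:test}
A $2\ell$-regular map $f:\R^d\to\R^N$ determines an $\ell$-fold test map to $\R^N$.
\end{lem}

\begin{proof}
Put a pair of antipodal points in each disk:
\[\Phi(c,q)=\sum_{a=1}^\ell\Bigl(f\bigl(c_a(q_a/2)\bigr)-f\bigl(c_a(-q_a/2)\bigr)\Bigr).\]
The terms with $q_a=0$ vanish. What remains is a nonempty signed sum of the values of $f$ at no more than $2\ell$ distinct points, so it is nonzero. The symmetries are clear.
\end{proof}

Fix $\ell$, with $m_1,\dots,m_\alpha$ and $h$ as in Definition \ref{dfn:sequence}. Let
\[A=\prod_{i=1}^\alpha\F_2^{m_i},\qquad I=\coprod_{i=1}^\alpha\F_2^{m_i}.\]
The set $I$ has $\ell$ elements, and $A$ acts on it, with the $i$th factor translating the $i$th block. We identify $A\times\{\pm1\}$ with $\Gamma$, so that $\sigma$ is the projection to $\{\pm1\}$. Any $A$-space is a $\Gamma$-space on which $\{\pm1\}$ acts trivially.

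\begin{dfn}
For $1\leq l\leq m_i$, let $W_{i,l}$ be the space of functions $\xi:\F_2^l\to\R$ which change sign when the last coordinate is changed. The group $A$ acts by translation, through the first $l$ coordinates of its $i$th factor. Let $W_0=\sigma\otimes\R^I$.
\end{dfn}

The characters in $W_{i,l}$ are the characters of $\F_2^l$ which are nontrivial on the last basis vector, each occurring once. The representation $\R^I$ is the sum of the regular representations of the factors of $A$. So \eqref{eq:mui} gives
\begin{equation}\label{eq:eulerclasses}
\bar e(W_{i,l})=\bar v_{i,l},\qquad\bar e(W_0)=\bar G.
\end{equation}

Let $r\geq 1$ with $2r\leq d$, and regard $\C^r$ as a subspace of $\R^d$. We view an element of $W_{i,l}\otimes\C^r$ as a function $\xi:\F_2^l\to\C^r$, with the invariant norm $\|\xi\|^2=\sum_{a\in\F_2^{l-1}}|\xi(a,0)|^2$. Put
\[\mathcal S=\prod_{i,l}S(W_{i,l}\otimes\C^r).\]
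Let $U$ be the sum, over all pairs $(i,l)$, of the reduced regular representations of the quotients $\F_2^{l-1}$ of $A$. Then $U^\Gamma=0$ and $\dim U\leq\ell\leq2^h$.

\begin{prp}\label{prp:collapse}
There is a pointed $A$-map
\[\mathrm{PT}:\mathcal S_+\longrightarrow E_d(I)_+\wedge S^U\]
whose projection to $S^U$ is equivariantly homotopic to the map sending all of $\mathcal S$ to $0\in U$.
\end{prp}

\begin{proof}
Let $M$ be the compact $A$-space of families $\xi_{i,l}\in W_{i,l}\otimes\C^r$ all of whose values are unit vectors. We first map $M$ to $E_d(I)$.

A unit vector $n$ determines a binary operation, namely the two disks of radius $1/3$ centered at $\pm n/2$. Composing these operations along the complete binary tree with leaves $\F_2^{m_i}$ gives the configuration whose disk labeled by $a\in\F_2^{m_i}$ is
\[x\longmapsto3^{-m_i}x+\frac12\sum_{l=1}^{m_i}3^{1-l}\,\xi_{i,l}(a_1,\dots,a_l).\]
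Translating the arguments of the $\xi_{i,l}$ permutes these disks by the same translation. Inserting the $\alpha$ resulting configurations into a fixed element of $E_d(\alpha)$ gives an $A$-map $\gamma:M\to E_d(I)$.

Now let $\Delta$ be the product, over all $(i,l)$, of the simplices of probability measures on $\F_2^{l-1}$. The functions $a\mapsto|\xi_{i,l}(a,0)|^2$ define an $A$-map $p:\mathcal S\to\Delta$. Radial expansion from the barycenter identifies the relative interior $\Delta^\circ$ equivariantly with $U$. The open set $O=p^{-1}(\Delta^\circ)$ consists of the families with no zero values. Separating each value into its direction and its length gives an $A$-homeomorphism $O\cong M\times\Delta^\circ$. We define $\mathrm{PT}$ by collapsing onto the one point compactification of $O$:
\[\mathcal S_+\longrightarrow O^+\cong M_+\wedge S^U\xrightarrow{\ \gamma\wedge 1\ }E_d(I)_+\wedge S^U.\]
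Its projection to $S^U$ is $p$ followed by the collapse $\Delta_+\to(\Delta^\circ)^+\cong S^U$. The linear contraction of $\Delta$ to its barycenter gives the required homotopy.
\end{proof}

\begin{cor}\label{cor:transfer}
Let $Z$ be a $\Gamma$-space. If $z\in\E^0(B\Gamma)$ restricts to zero on $E_d(I)\times Z$, then $e(U)z$ restricts to zero on $\mathcal S\times Z$.
\end{cor}

\begin{proof}
Let $\tau\in\widetilde{\E}^0_\Gamma(S^U)$ be the restriction of the Thom class of $U\otimes\C$. It restricts to $e(U)$ at $0\in U$. The product $z\tau$ is zero on $(E_d(I)\times Z)_+\wedge S^U$. By Proposition \ref{prp:collapse}, its pullback along $\mathrm{PT}$ is the class $e(U)z$ on $\mathcal S\times Z$.
\end{proof}

\begin{thm}\label{thm:test}
Let $d\geq2$, $\ell\geq1$, and $h=h(\ell)$. If there is an $\ell$-fold test map to $\R^N$, then
\[N\geq\bigl(2\ell-\alpha(\ell)\bigr)\Bigl(d-2^{h+2}h^2\log_2^2(2\ell d)\Bigr).\]
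\end{thm}

\begin{proof}
Put
\[\kappa=2\ell-\alpha,\qquad\mu=\lfloor(h-1)\log_2(\ell d)\rfloor,\qquad C=2^h(\mu+1)(\mu+2).\]
Since $\mu+2\leq h\log_2(2\ell d)$, we have
\[4C+3\leq2^{h+2}(\mu+2)^2\leq2^{h+2}h^2\log_2^2(2\ell d).\]
So it suffices to prove that $N\geq\kappa(d-4C-3)$, and we may assume that $d\geq4C+4$. Let
\[r=\lfloor d/2\rfloor,\qquad s=r-C,\qquad j=\ell s+(\ell-\alpha)(s-1)-1.\]
Then $s\geq C+2$ and $j\geq C$. For the sequence $b$ associated to $\ell$, Proposition \ref{prp:valuation} gives $\nu_b(j,s)\leq\mu$. By \eqref{eq:eulerclasses} and Theorem \ref{thm:borsukulam},
\begin{equation}\label{eq:nonzero}
e(U)\,y^{j-C}\neq0\quad\text{on}\quad\mathcal S\times S(W_0\otimes\C^r).
\end{equation}

Number the elements of $I$ from $1$ to $\ell$. After restriction and normalization, the test map is a $\Gamma$-map
\[E_d(I)\times S(W_0\otimes\C^r)\longrightarrow S(\sigma\otimes\R^N).\]
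Suppose that $N\leq2(j-C)$. Then the target is contained in $S(\sigma\otimes\C^{j-C})$, on which the Euler class $y^{j-C}$ vanishes. So $y^{j-C}$ vanishes on the source, and Corollary \ref{cor:transfer} contradicts \eqref{eq:nonzero}. Therefore
\begin{align*}
N&\geq2(j-C)+1\\
&=2\kappa s-\bigl(2(\ell-\alpha)+1\bigr)-2C\\
&\geq\kappa(d-1-2C)-\kappa-2C\\
&\geq\kappa(d-4C-2).\qedhere
\end{align*}
\end{proof}

\begin{thm}[Growth of regular maps]\label{thm:regular}
For every $k\geq2$ there is a constant $c_k$ such that, for all $d\geq2$,
\[N(k,d)\geq(k-\alpha(k))\,d-c_k\log^2d.\]
If $k=2^m$, then
\[(k-1)\bigl(d-4km^2\log_2^2(kd)\bigr)\leq N(k,d)\leq(k-1)(d+1).\]
In particular, $N(k,d)/d$ converges to $k-1$ as $d\to\infty$.
\end{thm}

\begin{proof}
Let $\ell=\lfloor k/2\rfloor$. A $k$-regular map is $2\ell$-regular, and $k-\alpha(k)=2\ell-\alpha(\ell)$. The first claim follows from Lemma \ref{lem:test} and Theorem \ref{thm:test}. If $k=2^m$, then $h(\ell)=m$ and $\alpha(\ell)=1$, which gives the explicit lower bound. The upper bound is \eqref{eq:upper}.
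\end{proof}

\begin{remark}
Some error of logarithmic size is necessary in Theorem \ref{thm:test}. An immersion in $\R^N$ of the space of unordered configurations of $\ell$ points in $\R^d$ gives an $\ell$-fold test map, by differentiating at the centers of the disks. For $\ell=2$ this space is $\R^{d+1}\times\R P^{d-1}$. When $d=2^t$, Milgram's immersions \cite{milgram} place $\R P^{d-1}$ in $\R^{2d-2-t}$, so there is a test map with $N=3d-1-t$. We do not know whether the square of the logarithm is needed.
\end{remark}

\section{Extension to skew embeddings}\label{section:skew}

Theorem \ref{thm:test} does not depend on how the test map was obtained. We now apply it to the skew embeddings of Ghomi--Tabachnikov \cite{gt} and Stojanovi\'c \cite{stojanovic}.

\begin{dfn}
Let $\ell\geq2$. A smooth map $f:\R^d\to\R^N$ is \emph{$\ell$-skew} if, for any distinct points $p_1,\dots,p_\ell$, the $\ell(d+1)$ vectors $(1,f(p_a))$ and $(0,\partial_if(p_a))$ in $\R^{N+1}$ are linearly independent.
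\end{dfn}

\begin{prp}\label{prp:skewupper}
There is an $\ell$-skew map $\R^d\to\R^N$ with $N=(2\ell-1)d+\ell-1$.
\end{prp}

\begin{proof}
Let $\mathcal P$ be the space of polynomials on $\R^d$ of degree less than $2\ell$. By Hermite interpolation, the values and first partial derivatives at $\ell$ distinct points are linearly independent functionals on $\mathcal P$. Let $Z\subset(\R^d)^\ell\times\mathbb P(\mathcal P^*)$ be the set of pairs $(p,[\lambda])$ such that the points $p_a$ are distinct and $\lambda$ is in the span of these functionals. It is semialgebraic of dimension $\ell d+\ell(d+1)-1$, and it is invariant under translations of $\R^d$.

Let $Z_0$ be the fiber of the closure $\overline Z$ over $p=(0,\dots,0)$. By translation invariance, the part of $\overline Z$ over the diagonal is a copy of $\R^d\times Z_0$. It lies in $\overline Z\setminus Z$, which has smaller dimension than $Z$. Hence
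\[\dim Z_0\leq\dim Z-1-d=N-1.\]
For generic $P_1,\dots,P_N\in\mathcal P$, no point of $Z_0$ annihilates all of the $P_i$. Since $\mathbb P(\mathcal P^*)$ is compact, the same holds for the fibers of $\overline Z$ over all $p$ near $(0,\dots,0)$. Thus, on a small ball, the values and first partial derivatives of $f=(P_1,\dots,P_N)$ at any $\ell$ distinct points are linearly independent. Identifying the ball with $\R^d$ gives an $\ell$-skew map.
\end{proof}

\begin{thm}[Growth of skew embeddings]\label{thm:skew}
For fixed $\ell\geq2$, an $\ell$-skew embedding $\R^d\to\R^N$ has $N\geq(2\ell-\alpha(\ell))d-O(\log^2d)$. If $\ell$ is a power of two, the least possible $N$ is $(2\ell-1)d+O(\log^2d)$.
\end{thm}

\begin{proof}
If $f$ is $\ell$-skew, then
\[\Phi(c,q)=\sum_{a=1}^\ell df_{c_a(0)}(q_a)\]
is an $\ell$-fold test map to $\R^N$, so Theorem \ref{thm:test} gives the lower bound. The map in Proposition \ref{prp:skewupper} is an injective immersion defined on a ball, and after shrinking the ball it is an embedding. This gives the matching upper bound when $\alpha(\ell)=1$.
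\end{proof}

\end{document}
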